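\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathcal R}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Al}{{\mathfrak A}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

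\begin{document}

\title{Chen ranks and resonance of $1$-formal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F14, 14M12; Secondary 20F40, 52C35, 55P62}
\keywords{Chen ranks, resonance scheme, $1$-formal group}

\begin{abstract}
We prove that the first resonance scheme of a finitely generated $1$-formal group is reduced at the generic point of every positive-dimensional component. It follows that the Chen ranks formula of Suciu and Cohen-Schenck is, in large degrees, an upper bound for the Chen ranks of every such group, and that it is exact if and only if the cup product vanishes on each component. We also express the leading term of the Chen ranks through the resonance varieties, and show by example that these varieties do not determine all of the lower order terms.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finitely generated group, with derived series $G\supseteq G'\supseteq G''\supseteq\cdots$. The Chen ranks $\theta_k(G)$ are the ranks of the lower central series quotients of $G/G''$. They go back to K.T.~Chen \cite{Ch}, and for the free group of rank $m$ they are
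\[
\theta_k(F_m)=(k-1)\binom{m+k-2}{k},\qquad k\ge2.
\]
Suciu \cite{Su} conjectured that the Chen ranks of a hyperplane arrangement group are eventually a sum of such terms, one for each component of the resonance variety. In this paper, we determine exactly which $1$-formal groups obey this formula.

Write $A^1=H^1(G;\C)$, and for $a\in A^1$ let $Z(a)=\{b\in A^1\mid a\cup b=0\}$. The resonance varieties of $G$ are the cones
\[
\RR^1_d(G)=\{a\in A^1\mid \dim Z(a)>d\}\cup\{0\},\qquad \RR^1(G)=\RR^1_1(G).
\]
The word \emph{component} will always mean an irreducible component of positive dimension. The group $G$ is $1$-formal if its Malcev Lie algebra is the completion of a quadratic Lie algebra. In that case, Dimca-Papadima-Suciu \cite{DPS} show that all components are linear subspaces. The \emph{depth} $d(L)$ of a component $L$ of $\RR^1(G)$ is the largest $d$ with $L\subseteq\RR^1_d(G)$. A subspace is $p$-isotropic if the cup product has rank $p$ on it, and \emph{isotropic} if $p=0$. The annihilator of the linearized Alexander invariant $\B$ gives $\RR^1(G)$ the structure of a scheme.

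Let $h_m$ be the number of components of $\RR^1(G)$ of dimension $m$. The Chen ranks formula is the equality
\begin{equation}\label{eq:formula}
\theta_k(G)=(k-1)\sum_{m\ge2}h_m\binom{m+k-2}{k}.
\end{equation}
Cohen-Schenck \cite[Thm.~A]{CS} proved it, for $k\gg0$, for finitely presented, $1$-formal, commutator-relators groups whose resonance components are (i) isotropic, (ii) projectively disjoint, and (iii) reduced. Aprodu-Farkas-Raicu-Suciu removed (ii) and the conditions on the presentation in \cite{AFRS1}, and obtained the range $k\ge b_1(G)-1$ in \cite{AFRS2}. These results retain hypothesis (iii), in the form of a condition called separability, which has had to be verified for one class of groups at a time. For arrangement groups, the verification in \cite{CS} has a gap, see \cite{AFRS2}, and a complete proof, based on multinets, appeared only recently \cite{AFRS3}.

Our main result makes no assumption on the resonance variety.

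\begin{theo}\label{thm:main}
Let $G$ be a finitely generated, $1$-formal group. Then
\[
\theta_k(G)\le(k-1)\sum_{m\ge2}h_m\binom{m+k-2}{k}\qquad\text{for } k\gg0.
\]
If all components of $\RR^1(G)$ are isotropic, equality holds for every $k\ge\max\{2,b_1(G)-1\}$. Otherwise, the inequality is strict for all $k\gg0$.
\end{theo}

Thus (i) is necessary and sufficient for \eqref{eq:formula} in large degrees. The reason is that (iii) always holds, whether or not (i) and (ii) do.

\begin{theo}\label{thm:reduced}
Let $G$ be a finitely generated, $1$-formal group.
\begin{enumerate}
\item The scheme $\RR^1(G)$ is reduced at the generic point of each component.
\item An isotropic component meets the other components only at the origin, and $\RR^1(G)$ is reduced at each of its nonzero points.
\item If $m=\dim\RR^1(G)>0$, then, summing over the components of dimension $m$,
\[
\theta_k(G)=\Bigl(\sum_{\dim L=m}d(L)\Bigr)\frac{k^{m-1}}{(m-1)!}+O(k^{m-2}).
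\]
\end{enumerate}
\end{theo}

The explicit range in Theorem \ref{thm:main} comes from combining the proof of Theorem \ref{thm:reduced} with \cite{AFRS2}. Nothing else here depends on that paper.

\begin{example}
The following groups illustrate these results.
\begin{enumerate}
\item[(a)] Let $X$ be a smooth quasi-projective variety having a smooth compactification with $b_1=0$. Then $G=\pi_1(X)$ is $1$-formal with isotropic resonance components, see \cite{DPS}, so \eqref{eq:formula} holds for $k\ge\max\{2,b_1(G)-1\}$. For arrangement complements, this recovers the main theorem of \cite{AFRS3} with no use of combinatorics.
\item[(b)] The group $\langle g_1,g_2,g_3,g_4\mid [g_2,g_3],[g_1,g_4],[g_3,g_4],[g_1,g_3][g_4,g_2]\rangle$ has a nonreduced isotropic plane as its resonance scheme, and has $\theta_k=2(k-1)$, see \cite[Ex.~1.1(d), 3.3]{CS}. Whether it is $1$-formal is left open there. By Theorem \ref{thm:reduced}, it is not. This group also shows that both theorems fail without $1$-formality.
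\item[(c)] The upper triangular McCool group $P\Sigma_4^+$ is $1$-formal. Its largest resonance component has dimension $3$ and depth $1$, and contains an embedded line, see \cite[Rem.~4.1]{CS}. So reducedness can fail at special points. The Chen ranks computed there are $\frac12k^2+O(k)$, as Theorem \ref{thm:reduced} requires.
\end{enumerate}
\end{example}

One might hope for an exact formula in general, in which a $1$-isotropic component contributes the Chen ranks of a surface group, and so on. This holds for separable resonance \cite[Thm.~1.2]{AFRS1}. Our last result shows that no exact formula in terms of the resonance varieties covers all $1$-formal groups. Let $\pi_g$ denote the fundamental group of the closed orientable surface of genus $g$.

\begin{theo}\label{thm:example}
For each $g\ge2$, there is a finitely presented, $1$-formal, commutator-relators group $G$ with the same resonance varieties $\RR^1_d$ as $\pi_g\times\Z^2$, and the same cup product on the unique resonance component, for which
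\[
\theta_k(G)=\theta_k(\pi_g\times\Z^2)+\binom{k+2g-5}{k-2}\qquad\text{for all }k\ge2.
\]
\end{theo}

The linearity theorem of \cite{DPS} rests on the fact that the resonance varieties of a $1$-formal group are algebraic both in linear coordinates and in their exponentials; see also Budur-Wang \cite{BW}. In Section \ref{sec:lift}, we apply this principle to cocycles and their cup products, using a derivation in the spirit of Ax \cite{Ax}, and obtain local symmetries of the cup product. In Section \ref{sec:red}, we use the eigenvalues of these symmetries to lower the rank of any tensor that obstructs reducedness. Theorems \ref{thm:main} and \ref{thm:reduced} are deduced in Section \ref{sec:chen}, and Theorem \ref{thm:example} is proved in Section \ref{sec:ex}.

\section{Preliminaries}

\subsection{Linearized Alexander invariant}
Fix dual bases $e_1,\dots,e_n$ of $A^1$ and $x_1,\dots,x_n$ of $V=H_1(G;\C)$, and let $S=\C[x_1,\dots,x_n]$ be the coordinate ring of $A^1$. Let $I^2\subseteq\bigwedge^2A^1$ be the kernel of the cup product, and let $A^2=\bigwedge^2A^1/I^2\subseteq H^2(G;\C)$. We write the product as $\mu(a\otimes b)=\mu_a(b)=ab$.

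The holonomy Lie algebra $\h$ is generated by $V$, with relations $(I^2)^\perp\subseteq\bigwedge^2V$. So an $\h$-module is a vector space $E$ with operators $x_i$ satisfying $\sum e_ie_j\otimes x_ix_j=0$. Every $S$-module is an example. Define
\[
\mu_E=\sum\mu_{e_i}\otimes x_i\colon A^1\otimes E\longrightarrow A^2\otimes E,\qquad Z(E)=\ker\mu_E.
\]
We call $E$ \emph{nilpotent} if it is finite-dimensional and all sufficiently long products of the $x_i$ vanish on it. For $a\in A^1$, the twist $E_a$ is the space $E$ with the operators $x_i(a)+x_i$.

On $S$-modules, $\mu_E$ is given by the matrix of linear forms $\mu_x$, where $x=\sum e_i\otimes x_i$ is the variable point of $A^1$. Let $\Al$ be the cokernel of the transpose of this matrix. Then $Z(M)=\Hom_S(\Al,M)$ for every $S$-module $M$, and the identity of $\Al$ is the \emph{universal element} of $Z(\Al)$. The element $x\in Z(S)$ gives a map $\Al\to S$. Its kernel is the linearized Alexander invariant, or Koszul module, $\B\cong\h'/\h''$, graded so that its generators have degree $0$. We use the following known results.

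\begin{thm}\label{thm:known}
Let $G$ be a finitely generated, $1$-formal group.
\begin{enumerate}
\item {\rm(\cite{PS,SW})} For $k\ge2$, we have $\theta_k(G)=\dim\B_{k-2}$.
\item {\rm(\cite[Thm.~B]{DPS})} The components of each $\RR^1_d(G)$ are linear subspaces defined over $\Q$.
\item {\rm(\cite[Thm.~1.1]{AFRS2})} If $I^2\cap(L\wedge A^1)=\bigwedge^2L$ for every component $L$ of $\RR^1(G)$, then $\dim\B_{k-2}=\sum_mh_m\theta_k(F_m)$ for $k\ge\max\{2,n-1\}$.
\end{enumerate}
\end{thm}

\subsection{Resonance}
The next criterion is a local variant of those in \cite[\S3]{CS} and \cite{AFRS1}.

\begin{lem}\label{lem:criterion}
Let $A^1=L\oplus N$, let $\q\subset S$ be the ideal of $L$, and let $0\ne a\in L$. Suppose that $\dim Z(x)=d+1$ for all $x\in L$ near $a$, and that the product map $(Z(a)/\C a)\otimes N\to A^2/aA^1$ is injective. Then $\B\cong(S/\q)^d$ locally at $a$.
\end{lem}

\begin{proof}
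Let $\OO$ be the local ring at $a$, and choose $\lambda\in V$ with $\lambda(a)=1$. Then $\B\otimes\OO$ is presented by the transpose of $\mu_x|_{\ker\lambda}$. Split off a maximal block that is invertible at $a$. What remains is a matrix $\Phi(x)\colon Z(a)/\C a\to A^2/aA^1$ with $\Phi(a)=0$, whose derivative at $a$ in the direction $u$ is induced by $\mu_u$. By the first hypothesis, $\Phi$ vanishes on $L$, so its rows lie in $\q\OO^d$. By the second hypothesis and Nakayama's lemma, they generate $\q\OO^d$.
\end{proof}

\begin{lem}\label{lem:rank}
Let $\partial$ be a derivation of a commutative $\C$-algebra, and let $\Phi$ be a matrix with $\partial\Phi=Q\Phi-\Phi P$ for some matrices $P,Q$. Then the ideals of minors of $\Phi$, and their radicals, are stable under $\partial$. If the algebra is the local ring of an affine space at a point, or its completion, and the hypothesis holds for all partial derivatives, then $\Phi$ attains its generic rank at that point.
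\end{lem}

\begin{proof}
The exterior powers of $\Phi$ satisfy equations of the same form. In characteristic zero, the radical of a $\partial$-stable ideal is $\partial$-stable. In the local case, an ideal stable under all partial derivatives is zero or the unit ideal.
\end{proof}

\subsection{Formality}
From here through Section \ref{sec:chen}, $G$ is finitely generated and $1$-formal. Let $U$ be the enveloping algebra of $\h$, and $\widehat U$ its degree completion. We fix an isomorphism of the Malcev Lie algebra of $G$ with the completion of $\h$ that induces the identity on $V$. It identifies the completed group algebra of $G$ with $\widehat U$ as a Hopf algebra, see \cite[App.~A]{Qu} and \cite{DPS}. An element $g\in G$ goes to the exponential of a Lie series whose linear term is the class of $g$ in $V$. In this way, nilpotent $\h$-modules become $G$-modules, compatibly with duals and tensor products.

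\begin{lem}\label{lem:compare}
For nilpotent $E$, there is a natural linear isomorphism between $Z(E)$ and the space of cocycles $Z^1(G;E)$. Suppose $\beta\in Z(E)$ and $\beta'\in Z(E')$ correspond to $z$ and $z'$. Then, for any invariant pairing $E\times E'\to\C$, the product $\beta\beta'\in A^2$ equals $z\cup z'\in H^2(G;\C)$.
\end{lem}

\begin{proof}
Both spaces consist of the continuous module maps to $E$ from the completed augmentation ideal. Next, $\beta'$ defines an extension of $\C$ by $E'$. Dualize it and pull back along $E\to(E')^*$, to obtain $0\to\C\to\widetilde E\to E\to0$. Then $\beta\beta'=0$ if and only if $\beta$ lifts to $Z(\widetilde E)$, and $z\cup z'=0$ if and only if $z$ lifts to $Z^1(G;\widetilde E)$. So the two products vanish simultaneously. They agree for trivial modules. In general, add trivial summands to $E$ and $E'$, with cocycles whose product is $-\beta\beta'$, to conclude that $z\cup z'-\beta\beta'=0$.
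\end{proof}

\section{Symmetries from formality}\label{sec:lift}

In this section, we show that translation in certain directions changes the matrix $\mu_x$ only by row and column operations. View elements of $A^1$ as homomorphisms $G\to\C$, and call $c$ \emph{subordinate} to $f$ if $\ker f\subseteq\ker c$. In particular, $f$ is subordinate to itself. If $\Pi\subseteq A^1$ is a subspace, then for $f\in\Pi$ outside countably many hyperplanes of $\Pi$, all of $\Pi$ is subordinate to $f$. We call such $f$ \emph{very general} in $\Pi$.

\begin{thm}\label{thm:formal}
Let $c$ be subordinate to $f$. There are matrices $P\in\End(A^1)\otimes\widehat U$ and $Q\in\End(A^2)\otimes\widehat U$ such that, for every nilpotent module $E$,
\begin{equation}\label{eq:nc}
\mu_c+\mu_{E_f}P=Q\mu_{E_f}\qquad\text{on }A^1\otimes E.
\end{equation}
Moreover, if $M,M'$ are nilpotent $S$-modules, $\beta\in Z(M_f)$ and $\beta'\in Z(M'_f)$, then
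\begin{equation}\label{eq:pair}
(P\beta)\beta'+\beta(P\beta')=0\qquad\text{in }A^2\otimes(M\otimes_SM').
\end{equation}
\end{thm}

\begin{proof}
Let $\F=\C((t))$. If $f(g_1),\dots,f(g_r)$ is a basis of the abelian group $f(G)$, then $t,e^{tf(g_1)},\dots,e^{tf(g_r)}$ are algebraically independent over $\C$. So $\F$ has a derivation $\delta$, not necessarily continuous, which vanishes on $\C(t)$ and satisfies
\[
\delta\bigl(e^{tf(g)}\bigr)=t\,c(g)\,e^{tf(g)}
\]
for $g=g_1,\dots,g_r$. Since $c$ is subordinate to $f$, this holds for all $g\in G$.

Let $E$ be nilpotent, let $\eps^2=0$, and let $x_i$ act on $E\otimes\C[[t]][\eps]$ as $t(x_i(f)+\eps x_i(c)+x_i)$. Modulo any power of $t$, this is a nilpotent module. An element $g\in G$ acts on it as
\begin{equation}\label{eq:action}
e^{tf(g)}\bigl(1+\eps t\,c(g)\bigr)\rho_g(t),
\end{equation}
where $\rho_g(t)\in\End(E)[t]$ is a polynomial, because $E$ is nilpotent. Apply Lemma \ref{lem:compare}, pass to the limit, and invert $t$. As $G$ is finitely generated, this identifies $Z^1(G;E\otimes\F[\eps])$ with the kernel of $\mu_{E_f}+\eps\mu_c$ on $A^1\otimes E\otimes\F[\eps]$. Compatibly, it identifies $Z^1(G;E\otimes\F)$, where $\eps=0$, with $Z(E_f)\otimes\F$.

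The ring map $1+\eps\delta\colon\F\to\F[\eps]$ carries the action with $\eps=0$ to the action \eqref{eq:action}. So if $\beta\in Z(E_f)$ corresponds to $z$, then $(1+\eps\delta)z$ is a cocycle, and corresponds to some $\beta+\eps\gamma$. The same $\delta$ serves for $-f$ and $-c$, so any $\beta'\in Z(E'_{-f})$ gives $z'$ and $\gamma'$. For every invariant pairing $E\times E'\to\C$, Lemma \ref{lem:compare} yields
\[
(\beta+\eps\gamma)(\beta'+\eps\gamma')=(1+\eps\delta)(z\cup z')=(1+\eps\delta)(\beta\beta')=\beta\beta'
\]
in $\Hom(H_2(G;\Z),\F[\eps])$. Thus,
\begin{equation}\label{eq:gamma}
\mu_c\beta+\mu_{E_f}\gamma=0,\qquad -\mu_c\beta'+\mu_{E'_{-f}}\gamma'=0,\qquad \gamma\beta'+\beta\gamma'=0.
\end{equation}
Applying a $\C$-linear retraction $\F\to\C$, we may take $\gamma\in A^1\otimes E$ and $\gamma'\in A^1\otimes E'$.

Now let $U_j=U/U_{\ge j}$. Take $E$ to be the left $U_j$-module on $n$ generators whose relations are the rows of $\mu_f+\sum\mu_{e_i}x_i$, and take $\beta$ to be the column of generators. This pair is universal among $U_j$-modules equipped with an element of $Z(E_f)$. Choose $(E',\beta')$ likewise for $-f$. Write $\gamma=P^+\beta$ and $\gamma'=P^-\beta'$, with $P^\pm$ matrices over $U_j$. The first two equations in \eqref{eq:gamma} say that, for some matrices $Q^\pm$, the pair $(P^\pm,Q^\pm)$ satisfies \eqref{eq:nc} for $(\pm f,\pm c)$ on all $U_j$-modules. By universality, the third says that
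\begin{equation}\label{eq:pm}
(P^+\beta)\beta'+\beta(P^-\beta')=0
\end{equation}
for all pairs of $U_j$-modules, all $\beta,\beta'$, and all invariant pairings. The quadruples $(P^\pm,Q^\pm)$ with these properties form a nonempty finite-dimensional affine space for each $j$. The inverse limit of these spaces is nonempty, so there is such a quadruple over $\widehat U$.

Let $\iota$ be the automorphism $x_i\mapsto-x_i$ of $\widehat U$. Then $(\iota P^-,\iota Q^-)$ satisfies \eqref{eq:nc} for $(f,c)$, and therefore so do $P=\frac12(P^++\iota P^-)$ and $Q=\frac12(Q^++\iota Q^-)$. A linear form on $M\otimes_SM'$ is an invariant pairing of $M$ with the pullback of $M'$ by $\iota$. So \eqref{eq:pm} gives $(P^+\beta)\beta'+\beta((\iota P^-)\beta')=0$ in $A^2\otimes(M\otimes_SM')$. Averaging this with the equation obtained by interchanging $\beta$ and $\beta'$ yields \eqref{eq:pair}.
\end{proof}

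The image of $P$ under abelianization is a matrix of power series, which we regard as a formal function $P(x)$ near $x=f$, and similarly for $Q$. Our first application of Theorem \ref{thm:formal} uses a module on which the $x_i$ do not commute.

\begin{prop}\label{prop:pencil}
Let $\Pi=\spn\{a,f\}$ be an isotropic plane. If $W\subseteq A^1$ is a subspace with $fW\subseteq aW$, then $W$ lies in the span of the spaces $Z(x)$, $0\ne x\in\Pi$.
\end{prop}

\begin{proof}
By Kronecker's classification \cite[Ch.~XII]{Ga}, the pencil $\mu_x\colon A^1\to A^2$, $x\in\Pi$, is a direct sum of blocks of three kinds. On those of the first kind, $\mu_x$ is injective for all $x\ne0$. On those of the second kind, the kernels of the maps $\mu_x$, $x\neq 0$, span the source. On a block of the third kind, there is a basis $a',f'$ of $\Pi$ for which $\mu_{a'}$ is the identity and $\mu_{f'}$ is a nilpotent Jordan matrix, of some size $k$.

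Suppose $k\ge2$. Let $E$ have basis $v_0,v_1,v_1',v_2,\dots,v_k$, and define
\[
Xv_1=v_1',\qquad Yv_i=v_{i+1}\ \ (0\le i<k),\qquad Yv_1'=v_2,
\]
with $X$ and $Y$ zero on the remaining basis vectors. As $a'f'=0$, the operators $x_i=x_i(f')X+x_i(a')Y$ make $E$ a nilpotent $\h$-module, and
\[
\mu_{E_{sf'}}=\mu_{f'}\otimes(s+X)+\mu_{a'}\otimes Y.
\]
For $s\ne0$, the kernel of this map on our block is isomorphic to that of $Y((s+X)^{-1}Y)^{k-1}$. The latter operator sends $v_0$ to $(s-1)s^{-k}v_k$ and kills the other basis vectors. So the rank of $\mu_{E_{sf'}}$ drops at $s=1$. But \eqref{eq:nc} for the pair $(f',f')$, applied to $E[[s-1]]$, shows by Lemma \ref{lem:rank} that it does not. Hence $k=1$.

So the spaces $Z(x)$ span the sources of the blocks of the second and third kinds. Let $\overline W$ be the projection of $W$ to the remaining blocks. Then $\mu_a^{-1}\mu_f$ is an endomorphism of $\overline W$ with no eigenvector, and $\overline W=0$.
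\end{proof}

The next lemma will allow us to make the values of $P$ tangent to the resonance varieties.

\begin{lem}\label{lem:poly}
Let $P$ be as in Theorem \ref{thm:formal}, and let $L'\ni f$ be a component of some $\RR^1_d(G)$. Let $M_1$ be a module of finite length over the coordinate ring of $L'$, supported at $f$, and let $\beta_1\in Z(M_1)$. Then the image of $P(sx)\beta_1$ in $(A^1/L')\otimes M_1[[s-1]]$ is a polynomial in $s$.
\end{lem}

\begin{proof}
Consider a nilpotent $S$-module $M$, with polynomial maps $\beta\colon L'\to A^1\otimes M$ and $\psi\colon L'\to(A^2\otimes M)^*$ such that $\mu_{M_y}\beta(y)=0$ and $\psi(y)\mu_{M_y}=0$ for all $y\in L'$. These data give linear forms $\kappa_y(u)=\psi(y)(\beta(y)u)$ on $A^1$.

We first show that a vector $u$ killed by all such forms lies in $L'$. Choose $y_0\ne0$ very general in $L'$, and on no other component of $\RR^1_d(G)$. By Theorem \ref{thm:formal} and Lemma \ref{lem:rank}, the rank of $\mu_{M_y}$ is constant for $y\in L'$ near $y_0$, for every $M$. So $\beta(y_0)$ can be any element of $Z(M_{y_0})$, and $\psi(y_0)$ can be any form vanishing on the image of $\mu_{M_{y_0}}$. Therefore $\mu_uZ(M_{y_0})$ lies in that image. Apply this to the universal element of $Z(\Al)$, modulo each power of the maximal ideal of $y_0$. By Krull's intersection theorem, $\mu_u=Q'\mu_x-\mu_xP'$ for some matrices $P',Q'$ regular at $y_0$. By Lemma \ref{lem:rank}, $\partial_u$ preserves the ideal of $L'$ at $y_0$. So $u\in L'$.

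It remains to show that $\kappa_y(P(sx)\beta_1)$ is a polynomial in $s$. Let $R$ be the ring of power series in $s-1$, $r-1$, and the coordinates of $y-f\in L'$. Let $E'=M_1\otimes R$, with operators $sx_i$. Let $E''=M_1\otimes M\otimes R$, with operators $r(x_i(y)+x_i)$, where $x_i$ now acts on $M$. Since $M_1$ is a module over the coordinate ring of $L'$, we may form the map
\[
B=\beta\bigl(y-\tfrac sr\,x\bigr)=\sum e_i\otimes B_i\colon E'\longrightarrow A^1\otimes E'',
\]
with $x$ acting on $M_1$. The identity satisfied by $\beta$ says precisely that the operators $(v',v'')\mapsto(x_iv',\,B_iv'+x_iv'')$ make $E'\oplus E''$ an $\h$-module. Modulo any power of the maximal ideal of $R$, it is the twist by $f$ of a nilpotent module.

Take the off-diagonal block of \eqref{eq:nc} for this module, and write $\mu_B=\sum\mu_{e_i}\otimes B_i$. Since $\mu_{E'}\beta_1=0$ and $\psi(y)\mu_{E''}=0$, we obtain
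\[
\psi(y)\,\mu_B\,P(sx)\beta_1=\psi(y)\,Q|_{E''}\,\mu_B\,\beta_1.
\]
Here $B$ is a polynomial in $s/r$, of some degree $e$, with constant term $\beta(y)$. The operator $Q|_{E''}$ does not involve $s$, so the right side is a polynomial in $s$ of degree at most $e$. On the left, $P(sx)\beta_1$ involves neither $r$ nor $y$. As $1,r^{-1},\dots,r^{-e}$ are linearly independent, a finite linear combination of Taylor coefficients at $r=1$ isolates the contribution of the constant term of $B$. Thus $\kappa_y(P(sx)\beta_1)$ is a polynomial in $s$ of degree at most $e$, as a power series in $y-f$. Since $\kappa_y$ is polynomial in $y$, this holds at each point $y\in L'$.
\end{proof}

A \emph{lift of $c$ at $f$} is a regular function $P$ with values in $\End(A^1)$, defined on a Zariski neighborhood of $f\ne0$, such that for some regular $Q$ and all $x$ in that neighborhood:
\begin{enumerate}
\item[(L1)] $\mu_c+\mu_xP(x)=Q(x)\mu_x$, and $P(x)x=c$;
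\item[(L2)] $(P(x)b)\,b'+b\,(P(x)b')=0$ for all $b,b'\in Z(x)$;
\item[(L3)] $P(x)Z(x)\subseteq L'$ for every $d$ and every component $L'\ni x$ of $\RR^1_d(G)$.
\end{enumerate}
These conditions are linear in the pair $(c,P)$, and a lift at $f$ is a lift at all nearby points.

\begin{thm}\label{thm:lift}
If $c$ is subordinate to $f\ne0$, then $c$ has a lift at $f$.
\end{thm}

\begin{proof}
Choose $\lambda\in V$ with $\lambda(f)=1$, and let $(\OO,\m)$ be the local ring at $f$ of the affine hyperplane $\lambda=1$. Let $\beta$ be the universal element of $Z(\Al')$, where $\Al'=\Al\otimes_S\OO$. Consider the following linear system for matrices $p,q$ over $\OO$:
\begin{enumerate}
\item[(a)] $\mu_c+\mu_xp=q\mu_x$;
\item[(b)] $(p\beta)\beta+\beta(p\beta)=0$ in $A^2\otimes(\Al'\otimes_\OO\Al')$;
\item[(c)] $p\beta$ vanishes in $(A^1/L')\otimes(\Al'/\q'\Al')$, for each component $L'\ni f$ of each $\RR^1_d(G)$, where $\q'$ is the ideal of $L'$.
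\end{enumerate}
By Krull's intersection theorem, it is solvable if it is solvable modulo each $\m^j$. Take $P,Q$ from Theorem \ref{thm:formal}. Modulo $\m^j$, the power series $p=sP(sx)$ and $q=sQ(sx)$ in $s-1$ satisfy (a) and (b). These equations do not involve $s$, so any truncation of $(p,q)$ satisfies them too. By Lemma \ref{lem:poly}, the expressions in (c) are polynomials divisible by $s$. Truncating beyond their degrees and setting $s=0$, we obtain a solution modulo $\m^j$.

Given a solution over $\OO$, redefine $P$ and $Q$ to be the extensions of $p$ and $q$ to homogeneous functions of degree $-1$. All the required conditions now hold near $f$, except perhaps $P(x)x=c$. Put $z(x)=c-P(x)x$. Comparing the first equation of (L1) with the case $b'=x$ of (L2) shows that $z(x)Z(x)=0$. In particular, $\mu_xz(x)=0$. Each $L'$ through $f$ is defined over $\Q$, so it contains $c$, and $z(x)\in L'$ for $x\in L'$. Hence $P(x)+z(x)\lambda/\lambda(x)$ is a lift.
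\end{proof}

\section{Reducedness of resonance}\label{sec:red}

\subsection{Weights}
In this section, endomorphisms act on tensors through the first factor. Differentiating (L1) in a direction $u\in A^1$ gives
\begin{equation}\label{eq:diff}
\mu_uP+\mu_x\,\partial_uP=Q\mu_u+(\partial_uQ)\mu_x.
\end{equation}

Let $P$ be a lift of $f$ at $f$. Then $P(f)$ fixes $f$ and preserves $Z(f)$, so it induces an endomorphism $w$ of $H=Z(f)/\C f$. A bar denotes the image in $H$. Let $H=\bigoplus H_\alpha$ be the decomposition into generalized eigenspaces of $w$, and let $Y_\alpha\subseteq Z(f)$ be the preimage of $H_\alpha$. By (L2),
\begin{equation}\label{eq:orth}
Y_\alpha Y_{\alpha'}=0\qquad\text{unless }\alpha+\alpha'=0.
\end{equation}
Let $K$ be the kernel of the product map $H\otimes A^1\to A^2/fA^1$. Since $Q(f)$ preserves $fA^1$, equation \eqref{eq:diff} at $x=f$ shows that $K$ is stable under $w$. So $K$ is the direct sum of the spaces $K_\alpha=K\cap(H_\alpha\otimes A^1)$.

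\begin{prop}\label{prop:lower}
Let $A^1=L\oplus N$ with $Z(f)\subseteq L$, and let $N_1\subseteq N$. Suppose that $Y_\alpha$ is isotropic, and that some $\xi_0\in K_\alpha$ lies in $H_\alpha\otimes(L\oplus N_1)$ but not in $H_\alpha\otimes L$. Then there is $\rho\in Y_\alpha\otimes A^1$ with $\mu(\rho)=0$ whose component in $Y_\alpha\otimes N$ is nonzero and has rank at most $\dim N_1$.
\end{prop}

\begin{proof}
Define
\[
J=K_\alpha+H_\alpha\otimes(L\oplus N_1),\qquad W=\{u\in A^1\mid H_\alpha\otimes u\subseteq J\},\qquad \Theta=K_\alpha\cap(H_\alpha\otimes W).
\]
Each $\xi\in\Theta$ is the image of some $\rho\in Y_\alpha\otimes A^1$ with $\mu(\rho)=0$, unique modulo $f\otimes Z(f)$. Since $Z(f)\subseteq W$, the congruence $\rho\equiv f\otimes\phi(\xi)$ modulo $Y_\alpha\otimes W$ defines a linear map $\phi\colon\Theta\to A^1/W$. We show that $\phi=0$.

Let $b\in Y_\alpha$, and restrict to the line $x=f+tb$, on which $P=P_0+tP_1+\cdots$. For $y\in Y_\alpha$, condition (L1) gives $x\cdot Py=0$, so $f\cdot P_1y=-b\cdot P_0y=0$. Thus $P_1Y_\alpha\subseteq Z(f)$. From $Px=f$, we get $P_1f=-P_0b$. Write $\rho=\sum y_i\otimes u_i$, apply \eqref{eq:diff} with $u=u_i$ to $y_i$, and sum. The result is
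\[
\mu(P\rho-x\otimes v)=0,\qquad\text{where } v=\sum(\partial_{u_i}P)y_i=v_0+tv_1+\cdots.
\]
The constant term $P_0\rho-f\otimes v_0$ has image $w\xi$, so $v_0\equiv\phi(\xi)-\phi(w\xi)$ modulo $W$. The coefficient of $t$ shows that the image of $P_1\rho-b\otimes v_0$ lies in $K$. Project to $H_\alpha\otimes A^1$. Since $H_\alpha\otimes W\subseteq J$, we find
\[
w\bar b\otimes\phi(\xi)+\bar b\otimes\phi(\xi)-\bar b\otimes\phi(w\xi)\equiv0\pmod J.
\]
So the map $1\otimes\phi\colon H_\alpha\otimes\Theta\to(H_\alpha\otimes A^1)/J$ vanishes on the image of $1+w\otimes1-1\otimes w$. This operator is unipotent, so the map is zero. By the definition of $W$, we have $\phi=0$.

Write $W=L\oplus N'$, and put $r=\dim N_1\ge1$, $e=\dim N'/N_1$, and $m=\dim Y_\alpha$. We have shown that every $\rho$ as above lies in $Y_\alpha\otimes W$. Let $T'\subseteq Y_\alpha\otimes N'$ be the space of their $N$-components. Since $H_\alpha\otimes W\subseteq J$, the map $T'\to H_\alpha\otimes(N'/N_1)$ is onto, and $\xi_0$ provides a nonzero element of its kernel. Hence $\dim T'>(m-1)e$. The cone of tensors of rank at most $r$ has codimension $\max\{0,m-r\}\,e\le(m-1)e$ in $Y_\alpha\otimes N'$. So it contains a nonzero element of $T'$.
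\end{proof}

\subsection{Obstructions}
Fix a component $L$ of $\RR^1(G)$, of depth $d$, and a complement $N$ to $L$ in $A^1$. Let $L^\circ$ be the set of nonzero points of $L$ lying neither on another component of $\RR^1(G)$ nor on $\RR^1_{d+1}(G)$. For $a\in L^\circ$, we have
\begin{equation}\label{eq:generic}
Z(f)\subseteq L\ \text{ for all }0\ne f\in Z(a),\qquad\text{and}\qquad Z(a)L=aL.
\end{equation}
Indeed, $Z(f)$ is a linear subspace of $\RR^1(G)$ containing $a$. If $b\in Z(a)$ and $u\in L$, the spaces $Z(a+su)\subseteq L$ have constant dimension near $s=0$. So $b$ extends to a section $b(s)$, and differentiating gives $bu=a\,b'(0)$.

By Lemma \ref{lem:criterion}, the obstruction to reducedness at $a\in L^\circ$ lies in the space
\[
T(a)=\{\tau\in Z(a)\otimes N\mid\mu(\tau)\in aL\}.
\]

\begin{lem}\label{lem:rankone}
For $a\in L^\circ$, the space $T(a)$ contains no tensor of rank one.
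\end{lem}

\begin{proof}
Suppose $f\otimes u\in T(a)$, with $f\ne0$. If $f\in\C a$, then $u\in L+Z(a)=L$. Otherwise, $W=L+\C u$ satisfies $fW\subseteq aW$, so $W\subseteq L$ by Proposition \ref{prop:pencil} and \eqref{eq:generic}. In both cases, $u=0$.
\end{proof}

Call a nonzero tensor \emph{admissible} if it lies in $T(a)\cap(Y\otimes N)$ for some $a\in L^\circ$ and some isotropic subspace $Y\ni a$. We will produce admissible tensors from vector bundles on projective lines.

Let $Y$ be an isotropic subspace containing $a\in L^\circ$, and set
\[
T=\{\tau\in L\otimes N\mid\mu(\tau)\in aL\}.
\]
For $x\in Y\cap L^\circ$, we have $xL=aL$ by \eqref{eq:generic}, so $T(x)=\{\tau\in T\mid\mu_x\tau=0\}$. By Lemma \ref{lem:rankone}, the sum $T+x\otimes N$ is direct for every $0\ne x\in Y$. Let $\KK_Y$ be the graded module of polynomial maps $\tau\colon Y\to T$ with $\mu_x\tau(x)=0$.

Let $P$ be a lift of $c\in Y$ at $f\in Y$, and let $\tau$ be a section of $\KK_Y$ near $f$. By (L1), $\mu_x(\partial_c\tau-P\tau)=0$. Generically on $Y$, we have $\mu(\tau)=xv$ for a rational function $v$. Apply $\partial_c-Q$ to this equation. By \eqref{eq:diff} and (L1), we find $\mu(\partial_c\tau-P\tau)\in xA^1$. So $\partial_c\tau-P\tau$ takes values in $T\oplus(x\otimes N)$ generically, and hence everywhere near $f$, as this is a subbundle of $A^1\otimes N$. Let $\nabla\tau$ be its component in $T$. Then $\nabla$ acts on the sections of $\KK_Y$ near $f$, and satisfies the Leibniz rule for $\partial_c$.

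Now let $\Pi\subseteq Y$ be a plane, and $N_1\subseteq N$ a subspace. Let $\KK'\subseteq T\otimes\C[\Pi]$ be the saturation of the restriction of $\KK_Y$, that is, the module of all elements having a nonzero multiple in that restriction, together with zero. Let $\KK$ be the kernel of the natural map
\begin{equation}\label{eq:map}
\KK'\longrightarrow\bigl((A^1\otimes\C[\Pi])/\C[\Pi]x\bigr)\otimes(N/N_1).
\end{equation}
Both $\KK'$ and $\KK$ are saturated graded submodules over a polynomial ring in two variables. So they are free, and define subbundles of the trivial bundle $T$ on $\Pi\smallsetminus\{0\}$. If $c,f\in\Pi$, then $\nabla$ acts on $\KK'$ near $f$. Since $(\partial_c-P)x=0$, the map \eqref{eq:map} intertwines $\nabla$ with $\partial_c-P$. So $\nabla$ acts on $\KK$ as well.

\begin{prop}\label{prop:degree}
If $\KK$ is not generated by constant maps, then there is an admissible tensor of rank at most $\dim N_1$.
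\end{prop}

\begin{proof}
Choose a homogeneous basis of $\KK$, and let $e>0$ be the sum of its degrees. For a lift $P$ of $c\in\Pi$ at $f\in\Pi$, let $\eta(P)$ be the trace of the matrix of $\nabla$ in this basis. It is a rational function on $\Pi$, regular at $f$, and is linear in $(c,P)$. The fiber $\KK(f)$ lies in $Z(f)\otimes N$, and embeds in $H\otimes N_1$. If $c=f$, Euler's formula shows that $w$ preserves this fiber, and that
\[
\eta(P)(f)=e-\tr\bigl(w|_{\KK(f)}\bigr).
\]

We claim that the trace is nonzero for some $f\in\Pi$ and some lift of $f$ at $f$. Suppose not. Let $c_1,c_2$ be a basis of $\Pi$, with coordinates $z_1,z_2$. By Theorem \ref{thm:lift}, they have lifts $P_1,P_2$ at a very general point of $\Pi$, hence on a dense open subset. Put $\eta_i=\eta(P_i)$. At a point $z$ of this subset, $z_1P_1+z_2P_2$ is a lift of $z$. So
\begin{equation}\label{eq:euler}
z_1\eta_1+z_2\eta_2=e.
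\end{equation}
Let $P$ be a lift of $\gamma_1c_1+\gamma_2c_2$ at any point of $\Pi$. At a general point $z$, we may add $P-\gamma_1P_1-\gamma_2P_2$ to the above lift of $z$. Hence $\eta(P)=\gamma_1\eta_1+\gamma_2\eta_2$. In particular, taking lifts of $sc_1$ at $sc_1$ for $s\ne0$, we see that $\eta_1$ is regular at $sc_1$, with value $e/s$. By \eqref{eq:euler}, $\eta_2$ is regular there too. The basis was arbitrary, so $\eta_1$ and $\eta_2$ are regular on $\Pi\smallsetminus\{0\}$, and are therefore polynomials. Evaluating \eqref{eq:euler} at the origin gives $e=0$, a contradiction.

Take $f$ and $P$ as in the claim. There are $\alpha\ne0$ and $\tau\in\KK(f)$ with $0\ne\bar\tau\in H_\alpha\otimes N_1$. We have $a\in Z(f)\subseteq L$, and $\mu(\tau)=au$ for some $u\in L$. So $\bar\tau-\bar a\otimes u$ lies in $K$. Let $\xi_0$ be its component in $K_\alpha$. By \eqref{eq:orth}, $Y_\alpha$ is isotropic. Proposition \ref{prop:lower} now yields a nonzero $\tau'\in Y_\alpha\otimes N$, of rank at most $\dim N_1$, with $\mu(\tau')\in Y_\alpha L$.

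To see that $\tau'$ is admissible, write $a=a_0+a_1$, with $a_0\in Y_0$ and $a_1\in P(f)Z(f)$. Let $L'$ be a component of $\RR^1(G)$ other than $L$, or a component of $\RR^1_{d+1}(G)$. Then $a\notin L'$. If $f\in L'$, then $a_1\in L'$ by (L3), so $a_0+sf\notin L'$ for all $s$. If $f\notin L'$, then $a_0+sf\in L'$ for at most one $s$. Thus $a'=a_0+sf$ lies in $L^\circ$ for general $s$. By \eqref{eq:orth}, $Y_\alpha+\C a'$ is isotropic, and by \eqref{eq:generic}, $Y_\alpha L\subseteq a'L$. So $\tau'\in T(a')$ is admissible.
\end{proof}

\begin{thm}\label{thm:vanish}
There is a point $a\in L^\circ$ with $T(a)=0$.
\end{thm}

\begin{proof}
We first show that there are no admissible tensors. Otherwise, choose one of least rank $r$, say $\tau\in T(a)\cap(Y\otimes N)$. By Lemma \ref{lem:rankone}, $r\ge2$. Let $\Pi$ be a plane in the image of $\tau\colon N^*\to Y$, and let $f\ne0$ be very general in $\Pi$. Write
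\[
\tau=f\otimes u_1+y_2\otimes u_2+\dots+y_r\otimes u_r,\qquad N_1=\spn\{u_2,\dots,u_r\}.
\]
As $Y$ is isotropic, $\tau$ is a constant section of $\KK'$, and its image under \eqref{eq:map} vanishes at $f$. Every $c\in\Pi$ has a lift at $f$, so \eqref{eq:map} has constant rank near $f$ by Lemma \ref{lem:rank}. Hence $\tau\in\KK(f)$. But constant sections of $\KK$ lie in $L\otimes N_1$, and $\tau$ does not. Proposition \ref{prop:degree} gives an admissible tensor of rank at most $r-1$, a contradiction.

Now choose $a\in L^\circ$ with $\dim T(a)$ least. Let $b\in Z(a)\smallsetminus\C a$, and take $Y=\Pi=\spn\{a,b\}$ and $N_1=N$. The general fiber of $\KK$ is $T(x)$, and $\KK(a)\subseteq T(a)$, so $\KK(a)=T(a)$ by the choice of $a$. By Proposition \ref{prop:degree}, $\KK$ is generated by constants. Therefore $\mu_bT(a)=0$. As $b$ was arbitrary, $T(a)\subseteq Y'\otimes N$, where $Y'=\{y\in Z(a)\mid yZ(a)=0\}$. The subspace $Y'$ is isotropic and contains $a$, so any nonzero element of $T(a)$ would be admissible.
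\end{proof}

\begin{remark}
When $L$ is isotropic, there is a shortcut that uses only (L1). Here $Z(f)=L$ for all $0\ne f\in L$, so $T(a)=\ker(L\otimes N\to A^2)$ has no tensors of rank one. Given a nonzero $\tau\in T(a)$ of least rank, choose $f$ and $N_1$ as above. Every $Y_\alpha$ is isotropic, and Proposition \ref{prop:lower}, applied to a nonzero component of $\bar\tau$, lowers the rank.
\end{remark}

\section{The Chen ranks formula}\label{sec:chen}

\begin{proof}[Proof of Theorem \ref{thm:reduced}]
Let $L$ be a component, with ideal $\q$, and choose $a\in L^\circ$ with $T(a)=0$. Suppose $\tau\in Z(a)\otimes N$ satisfies $\mu(\tau)=a(l+u)$, with $l\in L$ and $u\in N$. Then $\tau-a\otimes u\in T(a)=0$. So Lemma \ref{lem:criterion} applies, and
\begin{equation}\label{eq:local}
\B\cong(S/\q)^{d(L)}\qquad\text{locally at }a.
\end{equation}
This proves (1), and shows that $\B$ has multiplicity $d(L)$ along $L$. The components are linear, so (3) follows from Theorem \ref{thm:known}(1).

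Suppose $L$ is isotropic. For $0\ne a\in L$, the space $Z(a)$ contains $L$ and lies in $\RR^1(G)$, so $Z(a)=L$. Theorem \ref{thm:vanish} says that $L\otimes N\to A^2$ is injective. Equivalently,
\begin{equation}\label{eq:separable}
I^2\cap(L\wedge A^1)=\textstyle\bigwedge^2L.
\end{equation}
So Lemma \ref{lem:criterion} applies, and \eqref{eq:local} holds, at every $0\ne a\in L$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $L$ is an isotropic component of dimension $m$, restriction to $L$ maps $\B$ onto the linearized Alexander invariant of $F_m$. By \eqref{eq:local}, this map is an isomorphism at each nonzero point of $L$. By Theorem \ref{thm:reduced}(2), the sheaf of $\B$ on projective space is thus the direct sum of one such sheaf for each isotropic component, and a sheaf supported on the other components. For $k\gg0$, we obtain
\[
\theta_k(G)=\sum_{L\ \mathrm{isotropic}}\theta_k(F_{\dim L})+p(k),
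\]
where $p$ is the contribution of the last summand. If all components are isotropic, then $p=0$, and \eqref{eq:separable} and Theorem \ref{thm:known}(3) give the stated range.

Otherwise, let $L_1,\dots,L_s$ be the non-isotropic components of largest dimension $m$. By \eqref{eq:local}, the leading term of $p$ is $\sum_id(L_i)\,k^{m-1}/(m-1)!$. The non-isotropic components contribute a polynomial with leading term $s(m-1)\,k^{m-1}/(m-1)!$ to the right side of \eqref{eq:formula}. For general $a\in L_i$, we have $Z(a)\subsetneq L_i$, so $d(L_i)\le m-2$. The inequality is therefore strict for $k\gg0$.
\end{proof}

\section{Amalgams of surface type}\label{sec:ex}

We now construct the groups in Theorem \ref{thm:example}. Let the free group $\langle p_1,q_1\rangle$ act on $\Z^3=\langle u,v,z\rangle$ by $p_1\colon u\mapsto uz$ and $q_1\colon v\mapsto vz$, with the other basis elements fixed. These automorphisms commute, so $c=[p_1,q_1]$ centralizes $\Z^3$ in the semidirect product $\Gamma$. Let $\Gamma'$ be the direct product of $\Z^2=\langle u,v\rangle$ and the free group $\langle p_2,q_2,\dots,p_g,q_g\rangle$, and put $c'=[p_2,q_2]\cdots[p_g,q_g]$. Let $G$ be the amalgam of $\Gamma$ and $\Gamma'$ in which $u,v,c$ are identified with $u,v,(c')^{-1}$. Eliminating $z=[p_1,u]$ gives a finite commutator-relators presentation of $G$.

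\begin{proof}[Proof of Theorem \ref{thm:example}]
By the existence of symplectic expansions, see Massuyeau \cite{Ma}, the Malcev Lie algebras of the two free groups have free generators $X_i,Y_i$, with the same classes in homology as $p_i,q_i$, such that $\log c=[X_1,Y_1]$ and $\log c'=\sum_{i\ge2}[X_i,Y_i]$. The action on $\Z^3$ is unipotent and factors through the abelianization. So the Malcev Lie algebra of $\Gamma$ is the semidirect product in which $[X_1,u]=[Y_1,v]=z$, and the other brackets of $X_1,Y_1$ with $u,v,z$ vanish.

Malcev completion preserves pushouts. Hence the Malcev Lie algebra of $G$ has generators $X_i,Y_i,u,v$ and the following relations:
\begin{gather*}
\textstyle\sum_{i=1}^g[X_i,Y_i]=0,\qquad[X_1,u]=[Y_1,v],\qquad[X_1,v]=[Y_1,u]=[u,v]=0,\\
[X_i,u]=[X_i,v]=[Y_i,u]=[Y_i,v]=0\quad(i\ge2),
\end{gather*}
and the relations saying that $z=[X_1,u]$ commutes with $X_1,Y_1,u,v$. These last four are redundant. Indeed, $u$ commutes with $[Y_1,v]$, and $v$ commutes with $[X_1,u]$. Also, $[X_1,Y_1]=-\sum_{i\ge2}[X_i,Y_i]$ commutes with $u$ and $v$, which by the Jacobi identity gives $[Y_1,z]=[X_1,z]=0$. So $G$ is $1$-formal, and the displayed relations present $\h$.

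Denote the dual basis of $A^1$ with asterisks, and let $L=\spn\{X_i^*,Y_i^*\}$. Then $I^2$ is spanned by the kernel of the symplectic form $\sum X_i\wedge Y_i$ on $\bigwedge^2L$, together with $\tau=X_1^*\wedge u^*+Y_1^*\wedge v^*$. If $\sigma\in\bigwedge^2L$ and $\sigma+s\tau$ is decomposable, the terms of its square involving $u^*\wedge v^*$ show that $s=0$. So for $0\ne a\in L$, the space $Z(a)$ is the symplectic orthogonal of $a$ in $L$, while $Z(a)=\C a$ for $a\notin L$. The same description holds for $\pi_g\times\Z^2$.

Setting $u=v=0$ maps $\B=\h'/\h''$ onto the linearized Alexander invariant of $\pi_g$, with kernel $Sz$. As $X_1,Y_1,u,v$ annihilate $z$, this kernel is a quotient of $R=\C[X_2,Y_2,\dots,X_g,Y_g]$. To see that it is free over $R$, let $M$ be the free $R$-module on $m_1,m_2,m_3$. Make $M$ an $S$-module by setting $um_1=vm_2=m_3$, with all other products of $X_1,Y_1,u,v$ and the $m_i$ equal to zero. Then $X_1^*\otimes m_1+Y_1^*\otimes m_2$ lies in $Z(M)$, and the corresponding map $\Al\to M$ sends $z$ to $\pm m_3$. Thus $Sz\cong R$. For $k\ge2$, we conclude that
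\[
\theta_k(G)=\theta_k(\pi_g)+\dim R_{k-2}=\theta_k(\pi_g\times\Z^2)+\binom{k+2g-5}{k-2}.\qedhere
\]
\end{proof}

\end{document}
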